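\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\tilde O}
\newcommand{\Oh}{\hat O}
\newcommand{\Bt}{\tilde B}
\newcommand{\dt}{\tilde d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\title{Faster Decremental $(2+\epsilon)$-Approximate All-Pairs Shortest Paths\\ at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster algorithms for maintaining $(2+\epsilon)$-approximate all-pairs shortest paths (APSP) in a weighted undirected graph with $n$ nodes and $m$ edges, under edge deletions and weight increases. Up to subpolynomial factors, the total update time is
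\[
\min\{\,mn^{2/3},\ \ m^{1/3}n^{5/3}+mn^{1/2},\ \ n^{12/5}\,\}.
\]
The best previous bound was $m^{1/2}n^{3/2}$ [Dory, Forster, Nazari, de Vos, ICALP 2024]. We improve it by a factor of at least $n^{1/20-o(1)}$ at every density. For sparse graphs our bound is subquadratic and matches the known static construction time. For dense graphs it is the first bound polynomially below $n^{5/2}$. Our method also gives a static combinatorial $(2+\epsilon)$-approximation in $\Ot(n^{7/3})$ time, improving on $\Ot(m\sqrt n+n^2)$ [Baswana, Kavitha, SICOMP 2010] for dense graphs. The algorithms are randomized, assume an oblivious adversary, and answer queries in constant time.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps a solution up to date while its input changes. In the \emph{decremental} setting, edges are deleted or become heavier. The cost of an algorithm is then its \emph{total update time}, the time spent on the initialization and on the whole sequence of updates. We study all-pairs shortest paths (APSP) in this setting, for weighted undirected graphs and with constant query time.\footnote{Throughout, $\epsilon$ is a constant and weights lie in $[1,W]$. The notation $\Ot$ hides factors polylogarithmic in $nW$, and $\Oh$ also hides a factor $n^{o(1)}$. Comparisons with earlier work assume that $W$ is polynomial in $n$.}

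\paragraph{Decremental shortest paths.}
Distances from one source can be maintained with stretch $1+\epsilon$ in $\Oh(m)$ total time~\cite{BGS21}, which is almost optimal. For all pairs, this stretch costs $\Ot(mn)$~\cite{Ber16}. Under the online matrix-vector conjecture, no stretch below $2$ can be maintained in truly subcubic time~\cite{HKNS15}. So $2$ is the smallest stretch for which one can hope to do much better.

Dory, Forster, Nazari and de Vos~\cite{DFNV24} maintained stretch $2+\epsilon$ in $\Oh(m^{1/2}n^{3/2})$ time. Koveshi, Roditty and Sapir~\cite{KRS26} recently obtained a finer stretch guarantee in the same time. This bound is never subquadratic, and on dense graphs it is $n^{5/2}$. To our knowledge, even a \emph{static} $(2+\epsilon)$-approximation for dense weighted graphs could not be computed polynomially faster than $n^{5/2}$ without fast matrix multiplication.

\subsection{Our Results}

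\paragraph{Decremental $(2+\epsilon)$-APSP for weighted graphs.}
Our main result improves the bound of~\cite{DFNV24} polynomially for all $m$.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with $n$ nodes, $m$ edges and weights in $[1,W]$, and let $0<\epsilon<1$ be a constant. There is a decremental data structure that maintains a $(2+\epsilon)$-approximation of APSP with constant query time. Its answers are always correct. Against an oblivious adversary, its total update time is w.h.p.
\[
\Oh\bigl(\min\{\,mn^{2/3},\ \ m^{1/3}n^{5/3}+mn^{1/2},\ \ n^{12/5}\,\}\bigr).
\]
\end{theorem}

The table compares the exponents of $n$. Both rows are linear in $\log_n m$ between consecutive columns, so the saving in the exponent is always at least $1/20$.
\begin{center}
\begin{tabular}{l|ccccc}
$m$ & $n$ & $n^{3/2}$ & $n^{7/4}$ & $n^{19/10}$ & $n^2$\\ \hline
\cite{DFNV24,KRS26} & $2$ & $9/4$ & $19/8$ & $49/20$ & $5/2$\\
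Theorem~\ref{thm:main} & $5/3$ & $13/6$ & $9/4$ & $12/5$ & $12/5$
\end{tabular}
\end{center}
The first term of our bound is subquadratic for $m\le n^{4/3-\Omega(1)}$, and it matches the static construction time of~\cite{DFK24} up to $n^{o(1)}$. It also improves the $\Oh(m^{7/4})$ bound that~\cite{DFNV24} gives for unweighted graphs.

\paragraph{Static $(2+\epsilon)$-APSP for weighted graphs.}
Without updates, our algorithm for dense graphs becomes faster.

\begin{theorem}\label{thm:static}
For every constant $0<\epsilon<1$, a $(2+\epsilon)$-approximation of APSP in a weighted undirected graph can be computed w.h.p.\ in $\Ot(n^{7/3})$ time without fast matrix multiplication.
\end{theorem}

Two gaps between the static and decremental settings remain. We do not reach the exponent $7/3$ under updates, and for $n^{4/3}<m<n^{7/4}$ we do not match the static bound of~\cite{BK10}.

\subsection{Related Work}

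\paragraph{Static algorithms.}
For weighted graphs, Cohen and Zwick~\cite{CZ01} obtained stretch $2$ in $\Ot(m^{1/2}n^{3/2})$ time and stretch $7/3$ in $\Ot(n^{7/3})$ time. Baswana and Kavitha~\cite{BK10} improved the first bound to $\Ot(m\sqrt n+n^2)$. Dory et al.~\cite{DFK24} construct a stretch-$2$ oracle in $\Ot(mn^{2/3})$ time. For unweighted graphs, Roditty~\cite{Rod23} gave a combinatorial $\Ot(n^{9/4})$ time algorithm with stretch $2$. Algorithms that use fast matrix multiplication~\cite{DFK24,SS26} are faster than Theorem~\ref{thm:static}, but they do not handle updates.

\paragraph{Decremental algorithms.}
Stretch $3+\epsilon$ can be maintained in $\Oh(m\sqrt n)$ time~\cite{Che18,LN22} and in $\Ot(n^{7/3})$ time~\cite{KRS26}. For \emph{unweighted} graphs, \cite{KRS26} maintain a $(1+\epsilon,2)$-approximation, and hence stretch $2+\epsilon$, in $\Ot(n^{7/3})$ time. On unweighted graphs with $m>n^{11/6}$, this is faster than Theorem~\ref{thm:main}.

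\section{High-Level Overview}

We treat each distance scale separately. So fix $D$. We want to certify a distance of about $2D$ for every pair $u,v$ with $d(u,v)\le D$. We maintain distances from a set $S$ of about $n/\tau$ sources. If $u$ or $v$ has a source within distance $D/2$, the detour through that source suffices. Otherwise the balls of radius $D/2$ around $u$ and $v$ have about $\tau$ nodes at most, and the shortest path consists of a path in one ball, a single edge, and a path in the other ball. This case distinction is standard~\cite{CZ01,BK10,DFNV24}. We call a node \emph{active} once its ball contains no source. The main dynamic difficulty is that nodes become active at arbitrary times, which causes insertions in otherwise decremental structures.

\subsection{Sparse Graphs}
If every node lies in only about $\tau$ balls, we can list all ball--edge--ball paths in time $m\tau^2$, as in~\cite{DFK24}. Statically, the resampling procedure of Thorup and Zwick~\cite{TZ01} gives this property. The obstacle identified in~\cite{DFNV24} is to bound the number of sources that such a procedure \emph{ever} selects. We use multiplicative weights, in the style of Clarkson~\cite{Cla95} and of online set cover~\cite{AAABN09}. When a node becomes active, each node of its ball becomes slightly more likely to be a source. A ball without a source has small total weight, so both the number of sources and the number of balls per node stay small.

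\subsection{Graphs of Intermediate Density}
Baswana and Kavitha~\cite{BK10} save time by letting all nodes near a sampled node $p$ share one search from $p$. Under updates, each newly active node near $p$ can revive parts of that search. We break the symmetry of a pair by time: the endpoint that became active \emph{first} uses the shared search. The other endpoint may then ignore everything that joined the search after its own activation, so from its viewpoint the search is decremental. A simple list, which we call a \emph{relay}, serves all these viewpoints at once.

\subsection{Dense Graphs}
As in~\cite{ACIM99,DHZ00}, we first try all routes through $S$, at cost $n^3/\tau$. A pair is \emph{open} if all these routes are too long. For an open pair, at most $\tau$ nodes lie on short detours between its endpoints. We build the path of an open pair piece by piece, and we may triple the length of pieces of total length $D/2$.

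\paragraph{The static step.}
The hard piece is a single edge of weight $r$ between $D/4$ and $D/2$. Let $T$ be the set of nodes reached from $u$ so far that form an open pair with $u$. We must find all their neighbors along edges of weight at most $r$, and we may also report nodes within distance $3r$ of $T$. A $3$-spanner does this in $n^{3/2}$ time for each $u$, which gives $n^{5/2}$ again.

The key observation is that $T$ is locally sparse. Each $b\in T$ has at most $\tau$ nodes of $T$ within distance $2r$, because these nodes lie on short detours from $u$ to $b$. To use this, sample a set $P$ of about $n/\kappa$ \emph{hubs}. As in the clustering of~\cite{BS07}, a node $b$ may replace its edges to the neighbors of a hub $p$ by a single \emph{link} to $p$. It keeps its other edges explicitly. Explicit edges to nodes with at most $\kappa$ neighbors in $T$ number at most $n\kappa$ in total. Every other neighbor of $b$ is adjacent to a hub in $T$, and by local sparsity only about $\tau/\kappa$ hubs in $T$ are close to $b$. So it suffices to choose the links of $b$ such that no small set of hubs covers many of its explicit edges. This choice does not depend on $u$, and it gives Theorem~\ref{thm:static}.

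\paragraph{Dynamic challenges.}
Pairs become open over time, and deletions force us to add links. We choose links with the same multiplicative-weights procedure as in the sparse case, and we use relays to hide late arrivals. As in monotone Even--Shiloach trees~\cite{HKN16}, a pair that has been discarded is never restored. The extra costs raise the exponent from $7/3$ to $12/5$.

\paragraph{Outline.}
Section~\ref{sec:prelim} develops the tools. Sections~\ref{sec:sparse}, \ref{sec:mid} and~\ref{sec:dense} prove the three terms of Theorem~\ref{thm:main}. Section~\ref{sec:static} proves Theorem~\ref{thm:static}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}
We write $d(u,v)$ for the current distance and $B(u,r)=\{v:d(u,v)\le r\}$. We set $w(a,a)=0$, and $w(a,b)=\infty$ for distinct non-adjacent nodes. Isolated nodes are discarded at the start, so $m\ge n/2$.

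\emph{Time $t$} refers to the state after the $t$-th update has been processed. The components of an algorithm are updated in a fixed order. Each sees only the net changes of the earlier ones, removals first. A dynamic set is \emph{shrinking} if it never gains an element after its creation. Since the adversary is oblivious, the graph at each time is independent of our random choices.

Fix a sufficiently large constant $D=\Theta(1/\epsilon)$ with $D\ge12$ and $4\mid D$, and put
\[
R=D/2+1,\qquad \gamma=1/(8D),\qquad \lambda=C\log(nW),
\]
where $C$ is a sufficiently large constant. We round all weights up to powers of $1+\gamma$. This costs a factor $1+\gamma$ in the stretch, and each edge then changes only $O(\log W)$ times. Other updates are ignored on arrival.

A family of sets is \emph{small} if it has $(nW)^{O(1)}$ members. For example, a family indexed by a time, a few nodes and a few integers of size $O(D)$ is small. A \emph{$\tau$-sample} contains each node independently with probability $\min\{1,\lambda/\tau\}$. Chernoff and union bounds give the following.

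\begin{lemma}\label{lem:sample}
Fix a small family of node sets, and then draw a $\tau$-sample. W.h.p., every member $F$ contains $\Ot(1+|F|/\tau)$ sampled nodes, and contains at least one if $|F|>\tau$.
\end{lemma}

\begin{lemma}\label{lem:split}
If $d(u,v)\le \ell$, there are nodes $a,b$ with $d(u,a)+w(a,b)+d(b,v)=d(u,v)$ and $d(u,a),d(b,v)\le\ell/2$.
\end{lemma}
\begin{proof}
On a shortest path, let $a$ be the last node with $d(u,a)\le\ell/2$. Let $b$ be its successor, or $b=a$ if $a=v$.
\end{proof}

\subsection{Decremental Tools}

\paragraph{Single-source shortest paths.}
We use the following result as a black box.

\begin{lemma}[\cite{BGS21}]\label{lem:sssp}
Given a constant $\gamma>0$, a source $s$, and an undirected graph with $m$ edges and weight ratio $W$ undergoing deletions, one can deterministically and explicitly maintain estimates with $d(s,v)\le\delta(s,v)\le(1+\gamma)d(s,v)$ for all $v$, in total time $m^{1+o(1)}\operatorname{polylog}W$.
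\end{lemma}

To simulate weight increases, we represent an edge by $O(\log W)$ parallel two-edge paths, one for each rounded weight it can take. Replacing each estimate by its maximum so far makes it non-decreasing and preserves the guarantee.

\paragraph{Reduction to one scale.}
The next definition refers to a copy of $G$ in which all weights are divided by a common factor.

\begin{definition}
A \emph{gap structure} explicitly maintains a growing set $S$ of \emph{sources} and a set of \emph{accepted} unordered pairs, such that at all times:
\begin{enumerate}[label=(G\arabic*),nosep]
\item every accepted pair has distance at most $2D+23$;
\item if $u\ne v$ and $d(u,v)\le D$, then $\{u,v\}$ is accepted, or one of $u,v$ is within distance $R+1$ of $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:scale}
If a gap structure with at most $s$ sources can be maintained in total time $\mathcal T$, then $(2+\epsilon)$-APSP can be maintained in total time $\Oh(\mathcal T+ms)$ with constant query time.
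\end{lemma}
\begin{proof}
For $0\le j\le\lceil\log_{1+\gamma}(2nW)\rceil$, run a gap structure with weights divided by $\eta_j=(1+\gamma)^j/D$. Run Lemma~\ref{lem:sssp} from every source of every scale. Using a heap for each node $u$, maintain a source $p(u)$ that minimizes $\delta(p(u),u)$. For each accepted pair, keep the scales that accept it in a heap, and store these heaps in a dictionary with constant worst-case lookup time~\cite{DM90}. A query for $u\neq v$ returns the minimum of
\[
\delta(p(u),u)+\delta(p(u),v),\qquad \delta(p(v),v)+\delta(p(v),u),\qquad (2D+23)\eta_{j'},
\]
where $j'$ is the least scale that accepts $\{u,v\}$. Undefined terms are $\infty$. No term is below $d(u,v)$.

Suppose $d(u,v)$ is finite, and let $j$ be least with $d(u,v)\le D\eta_j$. Then $D\eta_j\le(1+\gamma)d(u,v)$. If scale $j$ accepts the pair, the third term is at most $(2+O(1/D))d(u,v)$. Otherwise, by (G2) and symmetry, we may assume
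\[
\delta(p(u),u)\le(1+\gamma)(R+1)\eta_j\le(1/2+O(1/D))d(u,v).
\]
The first term is then at most $\delta(p(u),u)+(1+\gamma)(\delta(p(u),u)+d(u,v))\le(2+O(1/D))d(u,v)$.
\end{proof}

From now on we work at one scale. For $s\in S$, obtain $\dt(s,v)$ by rounding $\delta(s,v)$ up to a multiple of $1/2$ and replacing values above $4D+1$ by $\infty$. This value is non-decreasing, changes $O(1)$ times, and satisfies
\begin{equation}\label{eq:dt}
\dt(s,v)\ge d(s,v),\qquad\text{and}\qquad \dt(s,v)\le d(s,v)+1\ \text{ if } d(s,v)\le4D.
\end{equation}

\paragraph{Active nodes and their balls.}
As long as some inactive node $u$ has no source $s$ with $\dt(s,u)\le R+1$, we make one such node \emph{active}. It stays active forever. We write $U_u$ for the ball $B(u,R)$ at the moment of activation. By~\eqref{eq:dt}, $U_u$ contains no source at that moment. After each update, every inactive node is within distance $R+1$ of $S$.

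\begin{lemma}\label{lem:balls}
In total time $\Oh(m|S|+n+\sum_u|U_u|^2)$ we can maintain $\dt$, the active nodes, and, for every active $u$ and integer $0\le r\le R$, a shrinking set $\Bt(u,r)\subseteq U_u$ with
\[
B(u,r)\subseteq\Bt(u,r)\subseteq B(u,r+1).
\]
These sets grow with $r$, and they involve no randomness other than that in $S$.
\end{lemma}
\begin{proof}
Each node counts the sources $s$ with $\dt(s,u)\le R+1$. We keep adjacency lists in search trees, sorted both by weight and by neighbor. When $u$ is activated, we compute $U_u$ by Dijkstra's algorithm, scanning only the edges that stay within distance $R$. Each such edge ends in $U_u$, so this takes $\Ot(|U_u|^2)$ time, as does building $G[U_u]$.

We then run Lemma~\ref{lem:sssp} from $u$ in $G[U_u]$. Each edge keeps a list of the subgraphs to which its updates must be forwarded. Let $\Bt(u,r)$ consist of the nodes with estimate at most $r+1$. Distances only increase, so every later path from $u$ of length at most $R$ lies in $G[U_u]$. The inclusions follow.
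\end{proof}

\paragraph{Lazy hitting sets.}
The next lemma is our version of the reweighting technique of~\cite{Cla95,AAABN09}. It does not promise to hit any particular set. It limits how often an element can occur in sets that are missed.

\begin{lemma}\label{lem:lazy}
Let $Z\subseteq V$, fix a small family $\mathcal S$ of subsets of $Z$, and let $1\le\alpha,c\le n$. We can maintain a growing random set $A\subseteq Z$ under at most $q$ \emph{requests}. Each request is a set $F\in\mathcal S$ disjoint from the current $A$, and it may depend on earlier random choices. Initialization takes $\Ot(1+|Z|)$ time and a request takes $\Ot(1+|F|)$ time. W.h.p.,
\begin{enumerate}[(i),nosep]
\item every requested set has size $\Ot(\alpha)$;
\item every element occurs in $\Ot(c)$ requests;
\item $|A|=\Ot(1+|Z|/\alpha+q/c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each element $a$ has a weight $\omega(a)$, initially $0$. To \emph{raise} $a$ by $\Delta$, we add $\Delta$ to $\omega(a)$ and put $a$ into $A$ with probability $\min\{1,\Delta\}$, using a fresh coin. At the start we raise every element by $1/\alpha$. On a request $F$ we raise every $a\in F$ by $\omega(a)/c$.

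For a fixed $F\in\mathcal S$, the quantity $e^{\omega(F)}\mathbf 1[F\cap A=\emptyset]$ is a nonnegative supermartingale over the raises, because $e^\Delta(1-\min\{1,\Delta\})\le1$. Likewise $2^{|A|}e^{-\omega(Z)}$ is a supermartingale, because $(1+\Delta)e^{-\Delta}\le1$. All these quantities start at $1$. By the maximal inequality for nonnegative supermartingales and a union bound, w.h.p.\ none of them ever reaches $e^\lambda$.

In that case every request has $\omega(F)<\lambda$ when it is made. All weights are at least $1/\alpha$, which gives (i). At the $j$-th request containing $a$ we have $(1+1/c)^{j-1}/\alpha=\omega(a)<\lambda$, which gives (ii). Finally, $\omega(Z)\le|Z|/\alpha+q\lambda/c$ and $|A|\ln2\le\omega(Z)+\lambda$, which gives (iii).
\end{proof}

\paragraph{Relays.}
A \emph{relay} has \emph{suppliers}, which join and leave, and \emph{subscriptions}, which are made and possibly canceled. An uncanceled subscription is \emph{live} as long as some supplier that was present when it was made has not left. Within an update, we always change suppliers before making subscriptions.

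\begin{lemma}\label{lem:relay}
A relay can be maintained in constant amortized time per operation, reporting each subscription that is not, or is no longer, live.
\end{lemma}
\begin{proof}
Keep suppliers and subscriptions in one doubly linked list in order of arrival, and unlink them when they leave or are canceled. A subscription is live exactly when a supplier precedes it. After each operation, remove and report subscriptions from the front until the list is empty or starts with a supplier.
\end{proof}

\section{$(2+\epsilon)$-APSP for Sparse Graphs}\label{sec:sparse}

\subsection{Decremental Data Structures}
Let $1\le\tau\le n$. We apply Lemma~\ref{lem:lazy} with $Z=V$, $\alpha=c=\tau$ and $q=n$. The family $\mathcal S$ consists of the balls $B(u,R)$ at all times. The source set $S$ is the set $A$ of that lemma.

Whenever a node $u$ is activated, we request $U_u$. This is allowed because $U_u\cap S=\emptyset$. We start the searches from any new sources before activating the next node. The \emph{cluster} of a node $a$ is $C(a)=\{u\text{ active}:a\in U_u\}$. Lemmas~\ref{lem:balls} and~\ref{lem:lazy} give the following.

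\begin{lemma}\label{lem:clusters}
W.h.p., $|S|=\Ot(n/\tau)$, and all sets $U_u$ and $C(a)$ have size $\Ot(\tau)$ at all times. Maintaining them and the sets $\Bt(u,r)$ takes $\Oh(mn/\tau+n\tau^2)$ total time.
\end{lemma}

A \emph{type} is a triple $(x,y,z)$ of nonnegative integers with $x,z\le D/2$ and $x+y+z\le D+3$. There are $O(1)$ types. For active $u,v$, a \emph{witness} of this type is a pair $(a,b)$ with
\[
a\in\Bt(u,x),\qquad w(a,b)\le y,\qquad b\in\Bt(v,z).
\]
We maintain all witnesses of all pairs, and accept a pair while it has a witness.

\subsection{Time and Stretch Analysis}

\begin{lemma}\label{lem:witness}
Let $u,v$ be active. If they have a witness, then $d(u,v)\le D+5$. If $d(u,v)\le D$, then they have a witness.
\end{lemma}
\begin{proof}
A witness gives $d(u,v)\le(x+1)+y+(z+1)\le D+5$. For the second claim, apply Lemma~\ref{lem:split} with $\ell=D$ and round the three lengths up.
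\end{proof}

\begin{lemma}\label{lem:sparse}
A gap structure with $\Ot(n/\tau)$ sources can be maintained w.h.p.\ in total time $\Oh(mn/\tau+m\tau^2)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:witness} gives (G1). It also gives (G2), since inactive nodes are within distance $R+1$ of $S$.

All witnesses of a pair exist when its later endpoint $u$ is activated. We find them by going over all $a\in U_u$, all $b$ equal or adjacent to $a$, and all $v\in C(b)$. Over all activations this takes
\[
\sum_a|C(a)|\,(\deg(a)+1)\cdot\Ot(\tau)=\Ot(m\tau^2)
\]
time, where degrees refer to the initial graph and clusters to the final time. We register each witness with its three defining conditions and delete it when the first of them fails. Adding the cost in Lemma~\ref{lem:clusters} proves the bound.
\end{proof}

\section{$(2+\epsilon)$-APSP for Graphs of Intermediate Density}\label{sec:mid}

\subsection{Decremental Data Structures}
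We choose sources as in Section~\ref{sec:sparse}, but we do not list the witnesses. Let $\kappa=\sqrt\tau$ and let $P$ be an independent $\kappa$-sample. For every active $u$ and all integers $0\le x\le D/2$ and $0\le y\le D+3$, we maintain the shrinking sets
\[
H(u)=P\cap\Bt(u,D/2),\qquad Q_{x,y}(u)=\{b: w(a,b)\le y\text{ for some }a\in\Bt(u,x)\}.
\]
For each type $(x,y,z)$, we accept pairs of active nodes by two rules.
\begin{enumerate}
\item \textbf{Small balls.} Accept $\{u,v\}$ if $H(u)=\emptyset$ and $\Bt(u,x)\cap Q_{z,y}(v)\ne\emptyset$.
\item \textbf{Shared searches.} Keep a relay for each $(p,b)\in P\times V$. Its suppliers are the active nodes $u$ with $p\in H(u)$ and $b\in Q_{x,y}(u)$. When a node $v$ is activated, it subscribes to all relays $(p,b)$ with $p\in P$ and $b\in\Bt(v,z)$. It cancels a subscription when $b$ leaves $\Bt(v,z)$. Say that $v$ \emph{hears} $p$ if it has a live subscription to some relay $(p,b)$. Accept $\{u,v\}$ if $v$ hears some $p\in H(u)$.
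\end{enumerate}

\subsection{Time and Stretch Analysis}

\begin{lemma}\label{lem:mid}
A gap structure with $\Ot(n/\tau)$ sources can be maintained w.h.p.\ in total time $\Oh(mn/\tau+n\tau^2+m\tau+n^2\sqrt\tau)$.
\end{lemma}
\begin{proof}
\emph{Time.} The balls are independent of $P$. So by Lemma~\ref{lem:sample}, $|P|=\Ot(n/\kappa)$ and $|H(u)|=\Ot(\tau/\kappa)$, and $H(u)=\emptyset$ implies $|\Bt(u,D/2)|\le\kappa$. We maintain $Q_{x,y}(u)$ by counting, for each $b$, the nodes $a$ that put it there. This takes $\Ot(n^2+\sum_a|C(a)|(\deg(a)+1))=\Ot(n^2+m\tau)$ time.

For Rule~1 we count the intersection, starting when $H(u)=\emptyset$ and $v$ is active. Both sets are shrinking, so this costs $O(\kappa)$ per pair.

In Rule~2, a node joins $\Ot(n\tau/\kappa)$ relays and makes $\Ot(n\tau/\kappa)$ subscriptions, all at its activation. The set of nodes that $v$ hears is shrinking. Counting those in $H(u)$ therefore costs $\Ot(\tau/\kappa)$ per pair. Together the two rules cost $\Ot(n^2(\kappa+\tau/\kappa))=\Ot(n^2\sqrt\tau)$. Lemma~\ref{lem:clusters} accounts for the remaining terms.

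\emph{Stretch.} A pair accepted by Rule~1 has a witness. If $v$ hears $p\in H(u)$, then some supplier $u'$ has $p\in H(u')$, and $u',v$ have a witness. Hence
\[
d(u,v)\le d(u,p)+d(p,u')+d(u',v)\le2(D/2+1)+D+5=2D+7,
\]
which proves (G1).

For (G2), let $u,v$ be active with $d(u,v)\le D$, named so that $u$ was activated no later than $v$. Let $(a,b)$ be a witness, of type $(x,y,z)$. If $H(u)=\emptyset$, then Rule~1 applies, since $a\in\Bt(u,x)\cap Q_{z,y}(v)$. Otherwise take $p\in H(u)$. All the sets involved are shrinking, so $u$ has supplied the relay $(p,b)$ ever since its activation. The node $v$ subscribed to this relay after $u$ joined it, and has not canceled. Thus $v$ hears $p$, and Rule~2 applies.
\end{proof}

\section{$(2+\epsilon)$-APSP for Dense Graphs}\label{sec:dense}

\subsection{Decremental Data Structures}
We use parameters $1\le c,\kappa\le\tau\le n$. The source set $S$ is now a fixed $\tau$-sample, and $P$ is an independent $\kappa$-sample. By Lemma~\ref{lem:sample}, w.h.p.\ $|S|=\Ot(n/\tau)$, $|P|=\Ot(n/\kappa)$, and $|U_u|\le\tau$ for all $u$.

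\paragraph{Routes through the sources.}
Let
\[
h(u,v)=\min_{s\in S}\bigl(\dt(s,u)+\dt(s,v)\bigr).
\]
This value is symmetric, non-decreasing, and at least $d(u,v)$. Each term changes $O(1)$ times, so heaps maintain $h$ in total time $\Ot(n^2|S|)$.

\begin{lemma}\label{lem:h}
The following hold at all times for every integer $\theta\le4D$.
\begin{enumerate}[(a),nosep]
\item If $h(u,v)>\theta$ and $d(b,v)\le r$, then $h(u,b)>\theta-r-1$.
\item If $h(u,v)>\theta$ and $d(u,v)\le\theta-D-5$, then $u$ and $v$ are active.
\item W.h.p., if $h(u,v)>\theta$, then the set $\{s\in V:d(u,s)+d(s,v)\le\theta-2\}$ has at most $\tau$ nodes, and $\Ot(\tau/\kappa)$ of them are in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part uses~\eqref{eq:dt}. For (a), if a source $s$ gives $h(u,b)\le\theta-r-1$, then $\dt(s,v)\le\dt(s,b)+r+1$, and so $h(u,v)\le\theta$. For (b), if $v$ is inactive, some source has $\dt(s,v)\le R+1$. Then $h(u,v)\le2(R+1)+d(u,v)+1=d(u,v)+D+5\le\theta$. The same holds for $u$. For (c), a source in the set would give $h(u,v)\le\theta$. These sets form a small family determined by the updates, so we may apply Lemma~\ref{lem:sample} to $S$ and to $P$.
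\end{proof}

\paragraph{Patterns and tables.}
A \emph{pattern of length $\rho$} is a shrinking set of ordered pairs, each at distance at most $\rho$. We use two basic patterns of length $r$:
\[
\cB_r=\{(u,v):d(u,v)\le r\},\qquad \cE_r=\{(u,v):w(u,v)\le r\}.
\]
The composition $\cF\circ\cN$ consists of the pairs $(u,v)$ with $(u,b)\in\cF$ and $(b,v)\in\cN$ for some $b$. It is a pattern whose length is the sum of the two lengths. Patterns are used only in the analysis. The algorithm stores the following approximations of them.

\begin{definition}
Let $\cF$ be a pattern of length $\rho$, and let $\sigma,\theta$ be integers with $\rho+D+5\le\theta\le4D$. Call $(u,v)$ \emph{open} if $h(u,v)>\theta$. A \emph{$(\sigma,\theta)$-table} for $\cF$ is a dynamic set $T$ of ordered pairs such that:
\begin{enumerate}[label=(T\arabic*),nosep]
\item every $(u,v)\in T$ is open, has two active endpoints, and has $d(u,v)\le\sigma$;
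\item every open pair of $\cF$ is in $T$;
\item every pair enters $T$ at most once.
\end{enumerate}
\end{definition}

An open pair stays open. By Lemma~\ref{lem:h}(b), the open pairs of $\cF$ have active endpoints. Reversing all pairs of a table gives a table for the reversed pattern.

\paragraph{Routers.}
A router is a compressed description of a pattern that all nodes share.

\begin{definition}
A \emph{router} for a pattern $\cN$, with \emph{reach} $r'$, maintains three sets for each active node $b$: \emph{explicit neighbors} $X(b)\subseteq V$, \emph{links} $\Lambda(b)\subseteq P$, and \emph{hubs} $H(b)\subseteq P$. The set $H(b)$ is shrinking, and a node enters each of $X(b)$ and $\Lambda(b)$ at most once. Moreover:
\begin{enumerate}[label=(R\arabic*),nosep]
\item if $v\in X(b)$ or $\Lambda(b)\cap H(v)\neq\emptyset$, then $d(b,v)\le r'$;
\item suppose $b,v$ are active at time $t_1$, $H(v)$ does not change during $[t_1,t_2]$, and $(b,v)\in\cN$ at time $t_2$. Then $v\in X(b)$ at time $t_2$, or some $p\in H(v)$ lies in $\Lambda(b)$ throughout $[t_1,t_2]$.
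\end{enumerate}
The \emph{load} of a table $T$ on the router is the number of triples $(u,b,v)$ such that, at some time, both $(u,b)\in T$ and $v\in X(b)$.
\end{definition}

Section~\ref{sec:details} constructs three routers:
\begin{center}
\begin{tabular}{l|l|l}
router & pattern & reach\\ \hline
exact & $\cB_r$ with $r\le D/2$ & $r+1$\\
ball & $\cB_r$ with $r\le D/4$ & $3r+3$\\
edge & $\cE_r$ with $r\le D/2$ & $3r$
\end{tabular}
\end{center}
It also shows how to \emph{extend} a $(\sigma,\theta)$-table for $\cF$, using a router of reach $r'$ for a pattern $\cN$ of length $r$. The result is a $(\sigma+r',\theta+r+1)$-table for $\cF\circ\cN$.

\paragraph{The algorithm.}
A \emph{signature} is a tuple $(x,y,z_1,r,z_2)$ of nonnegative integers with sum at most $D+5$ that meets the following conditions, where $z=z_1+r+z_2$. First, $z_1,z_2\le D/4$, $r\le D/2$ and $z\le D/2+3$. Second, either
\begin{itemize}[nosep]
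\item the signature is \emph{light}: $x\le D/2$ and $y\le D/2$; or
\item the signature is \emph{heavy}: $y>D/2$, $x\le D/4$ and $x+z\le D/2+4$.
\end{itemize}
There are $O(1)$ signatures. For each of them we maintain five tables.
\begin{enumerate}[nosep]
\item $T_0$ consists of the pairs of $\cE_y$ with $h>y+D+14$. It is a $(y,y+D+14)$-table for $\cE_y$.
\item To get $T_1$, extend $T_0$ by $\cB_x$ and reverse all pairs. Use the exact router for a light signature and the ball router for a heavy one.
\item To get $T_2$, extend $T_1$ by $\cB_{z_1}$ with the ball router.
\item To get $T_3$, extend $T_2$ by $\cE_r$ with the edge router.
\item To get $T_4$, extend $T_3$ by $\cB_{z_2}$ with the ball router.
\end{enumerate}
Thus $T_4$ is a table for $\cB_x\circ\cE_y\circ\cB_{z_1}\circ\cE_r\circ\cB_{z_2}$. We accept $\{u,v\}$ if $h(u,v)\le2D+23$, or if $(u,v)$ or $(v,u)$ lies in $T_4$ for some signature.

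\begin{lemma}\label{lem:param}
Let $T_i$ have parameters $(\sigma_i,\theta_i)$. Then $\sigma_2+2r+2\le\theta_2$, $\sigma_4\le2D+22$, and $\theta_4\le2D+23\le4D$.
\end{lemma}
\begin{proof}
Let $\rho_i\le D+5$ be the length of the pattern of $T_i$. Then $\theta_i=\rho_i+D+14+i$, which gives the last claim. We have $\sigma_0=\rho_0$. The first extension increases $\sigma-\rho$ by $1$ for a light signature and by $2x+3$ for a heavy one. The other three increase it by $2z_1+3$, $2r$ and $2z_2+3$. The first three increases sum to at most $2z+4\le D+10$ in the light case, and to at most $2(x+z)+6\le D+14$ in the heavy case. Hence $\sigma_2+2r+2\le\rho_2+D+16=\theta_2$. The same two bounds, with $3$ added, apply to all four increases. So $\sigma_4\le\rho_4+D+17\le2D+22$.
\end{proof}

\subsection{Further Details and Time Analysis}\label{sec:details}

\paragraph{Extending a table.}

\begin{lemma}\label{lem:extend}
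Suppose we are given a $(\sigma,\theta)$-table $T$ for $\cF$ and a router of reach $r'$ for a pattern $\cN$ of length $r$, where $\theta+r+1\le4D$. Let $L$ be the load. Suppose that each node has at most $\ell$ links over all time and at most $k$ hubs. Then a $(\sigma+r',\theta+r+1)$-table $T'$ for $\cF\circ\cN$ can be maintained in additional time $\Ot(L+n^2(1+\ell+k^2))$.
\end{lemma}
\begin{proof}
For each pair $(u,v)$, a counter stores the number of nodes $b$ with $(u,b)\in T$ and $v\in X(b)$. For each $(u,p)\in V\times P$ we keep a relay. Its suppliers are the nodes $b$ with $(u,b)\in T$ and $p\in\Lambda(b)$. After updating the counters and suppliers, we do the following.
\begin{enumerate}[nosep]
\item At the first time when $h(u,v)>\theta+r+1$, check whether $u$ and $v$ are active. If so, insert $(u,v)$ into $T'$ and subscribe it to the relays $(u,p)$ for all $p\in H(v)$.
\item If $H(v)$ has changed, every $(u,v)\in T'$ cancels its subscriptions and subscribes anew to the relays $(u,p)$ for all $p\in H(v)$.
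\item Permanently remove from $T'$ each pair that has a zero counter and no live subscription.
\end{enumerate}

\emph{Time.} When $(u,b)$ enters or leaves $T$, we scan $X(b)$ and $\Lambda(b)$. When $X(b)$ or $\Lambda(b)$ changes, we scan the nodes $u$ with $(u,b)\in T$. Each of these memberships holds during a single time interval. So there are $O(L)$ counter changes and $O(n^2\ell)$ supplier changes. The set $H(v)$ changes at most $k$ times, so a pair makes at most $k(k+1)$ subscriptions. Lemma~\ref{lem:relay} gives the time bound.

\emph{Correctness.} Property (T3) is immediate. A pair $(u,v)$ that survives Step~3 has a node $b$ with $(u,b)\in T$ and either $v\in X(b)$ or $\Lambda(b)\cap H(v)\ne\emptyset$. So (R1) gives (T1).

For (T2), suppose that at time $t$ we have $h(u,v)>\theta+r+1$, $(u,b)\in\cF$ and $(b,v)\in\cN$. Patterns are shrinking, so both memberships also held at all earlier times. Let $t_0\le t$ be the first time with $h(u,v)>\theta+r+1$. By Lemma~\ref{lem:h}(b), $u$ and $v$ were active at time $t_0$, so $(u,v)$ was inserted. By Lemma~\ref{lem:h}(a), $h(u,b)>\theta$ throughout $[t_0,t]$. Hence $(u,b)\in T$ throughout $[t_0,t]$, and $b$ is active during this interval.

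Take any $t_2\in[t_0,t]$ at which $(u,v)$ has not yet been removed. Let $t_1\in[t_0,t_2]$ be the last time at which it performed Step~1 or~2. Then $H(v)$ does not change during $[t_1,t_2]$. By (R2), either the counter of $(u,v)$ is positive at time $t_2$, or $b$ has supplied a relay $(u,p)$ with $p\in H(v)$ throughout $[t_1,t_2]$. In the second case the subscription to that relay is live. So $(u,v)$ is not removed at time $t_2$, and it is in $T'$ at time $t$.
\end{proof}

\paragraph{The exact router.}
Set $X(b)=\Bt(b,r)$, with no links and no hubs. This is a router for $\cB_r$ with reach $r+1$. We apply it only to $T_0$ with $y\le D/2$. Every pair $(u,b)$ in that table has $u$ active and $b\in U_u$. So at most $n\tau$ pairs ever enter it, and the load is at most $n\tau^2$.

\paragraph{The ball router.}
For $r\le D/4$ we have $2r+1\le R$, so we may set
\[
\Lambda(b)=P\cap\Bt(b,r),\qquad H(v)=P\cap\Bt(v,2r+1).
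\]
Let $X(b)=\emptyset$ while $\Lambda(b)\neq\emptyset$, and $X(b)=\Bt(b,r)$ afterwards.

\begin{lemma}\label{lem:ballrouter}
This is a router for $\cB_r$ with reach $3r+3$. W.h.p., $\ell,k=\Ot(\tau/\kappa)$, and every table has load at most $n^2\kappa$.
\end{lemma}
\begin{proof}
If $p\in\Lambda(b)\cap H(v)$, then $d(b,v)\le(r+1)+(2r+2)$. This gives (R1). For (R2), if $\Lambda(b)$ is empty at time $t_2$, then $v\in X(b)$. Otherwise take $p\in\Lambda(b)$ at time $t_2$. It has been in $\Lambda(b)$ since $b$ was activated. Also $d(p,v)\le2r+1$, so $p\in H(v)$.

The balls are independent of $P$, so Lemma~\ref{lem:sample} bounds $\ell$ and $k$. It also shows that $|\Bt(b,r)|\le\kappa$ once $\Lambda(b)$ is empty. Thus at most $\kappa$ nodes ever enter $X(b)$.
\end{proof}

Both routers can be read off the sets $\Bt$ in $\Ot(n\tau)$ total time.

\paragraph{The edge router.}
Let $r\le D/2$. For every node $v$, active or not, put
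\[
N(v)=\{b:w(b,v)\le r\},\qquad P_v=P\cap N(v).
\]
For active $v$ we have $N(v)\subseteq U_v$, and we set $H(v)=P_v$.

Each active node $b$ runs its own instance of Lemma~\ref{lem:lazy}, with $Z=P$, $\alpha=n$, $q=\tau$ and the parameter $c$. The family consists of the sets $P_v$ at all times, and it is fixed once $P$ is drawn. Let $A_b$ be the set that this instance maintains. As long as some unreleased $v\in N(b)$ has $P_v\cap A_b=\emptyset$, the node $b$ \emph{releases} $v$ permanently and requests $P_v$. There are at most $|U_b|\le\tau$ such requests. We set
\[
X(b)=\{v\in N(b): b\text{ has released }v\},\qquad \Lambda(b)=\{p\in A_b:N(p)\cap N(b)\neq\emptyset\}.
\]

\begin{lemma}\label{lem:edgerouter}
This is a router for $\cE_r$ with reach $3r$. W.h.p., $\ell=\Ot(\tau/c)$, $k=\Ot(\tau/\kappa)$, and it is maintained in $\Ot(n^2\tau/\kappa)$ total time.
\end{lemma}
\begin{proof}
The set $A_b$ and the set of released nodes only grow, and neighborhoods only shrink. So a node enters each of $X(b)$ and $\Lambda(b)$ at most once. If $p\in\Lambda(b)\cap H(v)$, then $d(b,p)\le2r$ and $d(p,v)\le r$. This gives (R1).

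For (R2), suppose $v\notin X(b)$ at time $t_2$. Then $v$ was an unreleased member of $N(b)$ at time $t_1$, so at that time there was some $p\in P_v\cap A_b$. Throughout $[t_1,t_2]$ we have $p\in H(v)=P_v$ and $v\in N(b)$. Hence $v\in N(p)\cap N(b)$, and $p\in\Lambda(b)$ throughout.

Lemma~\ref{lem:lazy}(iii) bounds $\ell$, and Lemma~\ref{lem:sample} bounds $k$. When $b$ is activated, we list the at most $\tau|P|$ pairs $(v,p)$ with $v\in N(b)$ and $p\in P_v$, and register each with its two edges. A pair is marked at most once, when $p$ enters $A_b$, and is deleted at most once. Counting marked pairs for each $v$, and all pairs for each $p$, tells us when to release a node and how $\Lambda(b)$ changes. This takes $\Ot(\tau|P|)$ time for each $b$, including the requests.
\end{proof}

The next lemma is where we use local sparsity.

\begin{lemma}\label{lem:load}
Let $T$ be a $(\sigma,\theta)$-table with $\sigma+2r+2\le\theta$. W.h.p.\ its load on the edge router is $\Ot(n^2(\kappa+c\tau/\kappa))$.
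\end{lemma}
\begin{proof}
Fix $u$. For each node $v$, consider the shrinking set
\[
Y(v)=N(v)\cap B(u,\sigma).
\]
These sets are determined by the updates alone. For each triple $(u,b,v)$ in the load, fix a time $t$ at which $(u,b)\in T$ and $v\in X(b)$. At that time $b\in Y(v)$. Call the triple \emph{thin} if $|Y(v)|\le\kappa$ at time $t$, and \emph{thick} otherwise.

For fixed $v$, the node $b$ of every thin triple belongs to $Y(v)$ as it was when its size first became at most $\kappa$. So $u$ has at most $n\kappa$ thin triples.

Now fix $b$, and let $t_b$ be the time at which $(u,b)$ entered $T$. Then $h(u,b)>\theta$ at time $t_b$. Let $I$ be the set of nodes $p\in P$ with $d(u,p)+d(p,b)\le\theta-2$ at time $t_b$. By Lemma~\ref{lem:h}(c), $|I|=\Ot(\tau/\kappa)$.

Consider a thick triple $(u,b,v)$ and its time $t\ge t_b$. By Lemma~\ref{lem:sample}, $Y(v)$ contains a node $p\in P$ at time $t$. At that time
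\[
d(u,p)+d(p,b)\le\sigma+2r\le\theta-2.
\]
Distances were no larger at time $t_b$, so $p\in I$. Moreover, $b$ released $v$ no later than $t$, and $P_v$ is shrinking. So $p$ belonged to the request made when $v$ was released. By Lemma~\ref{lem:lazy}(ii), each node of $I$ occurs in $\Ot(c)$ requests of $b$. Hence $(u,b)$ has $\Ot(c\tau/\kappa)$ thick triples. Summing over $b$ and $u$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:densetime}
W.h.p.\ the algorithm has total update time
\[
\Oh\Bigl(\frac{n^3}{\tau}+n\tau^2+n^2\Bigl(\kappa+\frac{\tau}{c}+\frac{c\tau}{\kappa}+\frac{\tau^2}{\kappa^2}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
The first two terms pay for Lemma~\ref{lem:balls}, for $h$, and for the load on the exact router. Each table $T_0$ takes $\Ot(n^2)$ time. For the $O(1)$ extensions, substitute Lemmas~\ref{lem:ballrouter}, \ref{lem:edgerouter} and~\ref{lem:load} into Lemma~\ref{lem:extend}. Lemma~\ref{lem:load} applies to $T_2$ by Lemma~\ref{lem:param}.
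\end{proof}

\subsection{Stretch Analysis}

\begin{lemma}\label{lem:densestretch}
The algorithm is a gap structure.
\end{lemma}
\begin{proof}
Property (G1) follows from $h\ge d$ and $\sigma_4\le2D+22$.

For (G2), let $d(u,v)\le D$. Apply Lemma~\ref{lem:split} with $\ell=D$ to get $a,b$. Exchanging the two ends if necessary, assume $d(u,a)\le d(b,v)$. Apply the lemma again to $b$ and $v$, with $\ell=D/2$, to get $a',b'$. Define $x,y,z_1,r,z_2$ by rounding up the five lengths
\[
d(u,a),\quad w(a,b),\quad d(b,a'),\quad w(a',b'),\quad d(b',v).
\]
Their sum is at most $D+5$. Since $D/4$ is an integer, we have $x,r\le D/2$ and $z_1,z_2\le D/4$. Also $z\le D/2+3$.

If $y\le D/2$, this is a light signature. Otherwise $w(a,b)>D/2$, so $d(u,a)+d(b,v)<D/2$. Then $x\le D/4$ and $x+z\le D/2+4$, so it is a heavy signature. In both cases $(u,v)$ lies in the pattern of the corresponding table $T_4$. If $h(u,v)\le2D+23$, the pair is accepted directly. Otherwise $h(u,v)>\theta_4$, and $(u,v)\in T_4$ by (T2).
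\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have three gap structures, each with $\Ot(n/\tau)$ sources.
\begin{itemize}
\item In Lemma~\ref{lem:sparse}, take $\tau=n^{1/3}$. The time is $\Oh(mn^{2/3})$.
\item In Lemma~\ref{lem:mid}, take $\tau=\min\{(2m/n)^{2/3},n^{1/2}\}$. Then $n\tau^2\le n^2$ and $m\tau\le mn^{1/2}$. The terms $mn/\tau$ and $n^2\sqrt\tau$ are both $O(m^{1/3}n^{5/3}+mn^{1/2})$.
\item In Lemmas~\ref{lem:densetime} and~\ref{lem:densestretch}, take $\tau=n^{3/5}$, $\kappa=n^{2/5}$ and $c=n^{1/5}$. The time is $\Oh(n^{12/5})$.
\end{itemize}
Choose the best of the three for the given $m$ and $n$, and apply Lemma~\ref{lem:scale}. The proofs of (G1) and (G2) hold for every outcome of the random choices, so only the running time is probabilistic.
\end{proof}

\subsection{The Static Algorithm}\label{sec:static}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
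Run the algorithm of this section with no updates, using Dijkstra's algorithm in place of Lemma~\ref{lem:sssp}. This removes the factor $n^{o(1)}$. No set of hubs changes, so the term $k^2$ in Lemma~\ref{lem:extend} becomes $k$.

We also choose the links of the edge router greedily. Let $K=\Ot(\tau/\kappa)$, with $K\geq1$, be the bound from Lemma~\ref{lem:h}(c). For each active $b$, start with $X(b)=N(b)$ and $\Lambda(b)=\emptyset$. While $X(b)\ne\emptyset$ and some $p\in P$ has $|N(p)\cap X(b)|\ge|X(b)|/(2K)$, add $p$ to $\Lambda(b)$ and remove $N(p)$ from $X(b)$. This stops after $O(K\log n)$ rounds. With a counter for each $p$, it takes $\Ot(\tau|P|)$ time for each $b$. Each link shares a neighbor with $b$, and each removed node is in $N(p)$ for some link $p$. So (R1) and (R2) hold with reach $3r$.

Now repeat the proof of Lemma~\ref{lem:load}. For $(u,b)\in T_2$, every thick triple $(u,b,v)$ has $v\in N(p)$ for one of the at most $K$ nodes $p\in I$. By the stopping rule, these nodes cover at most half of $X(b)$. So the load is at most twice the number of thin triples, which is at most $n^2\kappa$. The total time is therefore
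\[
\Ot\bigl(n^3/\tau+n\tau^2+n^2(\kappa+\tau/\kappa)\bigr).
\]
For $\tau=n^{2/3}$ and $\kappa=n^{1/3}$ this is $\Ot(n^{7/3})$. Finally, apply Lemma~\ref{lem:scale} and query all pairs.
\end{proof}

\end{document}
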